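\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sn}{sn}

\title{Counting Triangulations via Onion Layers, without Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez, Bringmann, Curticapean and Ray showed how to count the triangulations of $n$ points with $k$ onion layers within an explicit time bound that is both $n^{O(k)}$ and $O^{*}(3.1414^{n})$. Their algorithm recursively splits plane regions along paths to the convex hull. We give a simpler proof of their theorem, with the same explicit bound, in which no regions occur. The number of triangulations is given by the textbook recurrence for a convex polygon, with paths in the place of vertices and with a test that looks at one triangle only. Winding numbers show that the chosen triangles cannot overlap, and Euler's formula shows that the chosen paths cannot disagree. As a by-product, fast matrix multiplication lowers the exponent of $n$ from $3k$ to $2.376k+3$.
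\end{abstract}

\section{Introduction}

Consider a planar set $P$ of $n$ points, not all on one line. One can ask how large the number of its triangulations may be, and how quickly this number can be computed. For points in general position the number lies between $\Omega(2.4^{n})$ and $30^{n}$, see~\cite{ssw,ss}, so listing the triangulations always takes exponential time.

Counting can be much faster. For a simple polygon, the cubic dynamic program of Gilbert~\cite{gilbert} and Klincsek~\cite{klincsek} suffices. Anagnostou and Corneil~\cite{ac} computed minimum-weight triangulations of sets with $k$ onion layers in time $O(n^{3k+1})$, using short paths to the convex hull as separators. Alvarez, Bringmann, Curticapean and Ray~\cite{abcr} made these paths canonical, and so obtained the counting theorem that is our subject. For large $k$ there are now faster algorithms. The simple sweep of Alvarez and Seidel~\cite{as} takes time $O(n^{2}2^{n})$, but gives no polynomial bound for fixed $k$. Marx and Miltzow~\cite{mm} achieve $n^{O(\sqrt n)}$, and also $n^{O(k)}$, by a more elaborate recursion on regions.

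\section{Our contribution}

We reprove the main theorem of~\cite{abcr}, which is Theorem~1 there. Two definitions are needed to state it. Collinear points are allowed throughout.

\begin{definition}
A non-degenerate closed triangle is \emph{empty} if it meets $P$ exactly in its three vertices. A \emph{triangulation} of $P$ is a set of empty triangles with disjoint interiors whose union is $\conv(P)$. The set of all triangulations is $\F_T(P)$.
\end{definition}

Emptiness forces the triangles to meet edge to edge and to use every point, so this is the usual notion. If $h$ points of $P$ lie on the boundary of $\conv(P)$, then by Euler's formula every triangulation has $2n-h-2$ triangles.

\begin{definition}[Onion layers]
For $i=1,2,\ldots$ let $C_i$ be the convex hull of $P\setminus\bigcup_{j<i}P^{(j)}$, and let the \emph{layer} $P^{(i)}$ consist of the points of $P$ on the boundary of $C_i$. We write $n_i=|P^{(i)}|$, and $k$ for the number of non-empty layers.
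\end{definition}

Only the last layer can have fewer than three points, so $3k\le n+2$. Arithmetic operations and table look-ups are charged unit cost.

\subsection{The result on counting triangulations}

\begin{theorem}[Alvarez, Bringmann, Curticapean and Ray]\label{thm:main}
Put $f(x)=(x^{3}+3x^{2}+2x+2)/2$ and $g(x)=f(x)^{1/x}$. One can compute $|\F_T(P)|$ in time $O\big(k^{2}g(n/k)^{n}\big)$. This bound is both $O^{*}(3.1414^{n})$ and $n^{O(k)}$.
\end{theorem}

A sub-problem in~\cite{abcr} is a region of the plane. To split it, one has to find the triangles inside it, trace the portions of paths inside it, and splice a path onto the boundary where the two meet. One must also maintain the invariant that both pieces are smaller regions of the same kind, with the right inherited constraints. None of these steps occurs here. They are replaced by the recurrence~\eqref{eq:rec}, whose correctness is a single bijection, Lemma~\ref{lem:nets}. The polynomial overhead that~\cite{abcr} allows for handling sub-problems disappears with them.

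Several ingredients are borrowed.
\begin{itemize}
\item From~\cite{abcr} come the smallest-neighbor paths, the count of $f(n_i)$ choices per layer, and the use of log-concavity. We prove what we need of them.
\item Mulzer and Rote~\cite[Appendix~B.2]{mr} replace crossing tests by orientation tests when triangulating a given polygon. Closest to our recurrence is a dynamic program of da Fonseca~\cite[\S~4.3]{fonseca} for triangle partitions of a polygon. Its states are pairs of points, each a vertex or linked to one by a segment, and it is justified by winding numbers.
\end{itemize}
These two programs optimize, so they may produce a solution many times. What we add is the tree of \emph{all} paths, and the observation that the boundary of a solution is a walk in this tree which is too short to visit two paths to the same point. This gives an exact count without any consistency test.

\subsection{A result using matrix multiplication}

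With the regions gone, the recurrence is a sum of matrix products. This gives the following bound, which we have not seen in the literature. The proof of Theorem~\ref{thm:main} does not use it.

\begin{theorem}\label{thm:mm}
Suppose that two $L\times L$ integer matrices can be multiplied with $O(L^{\omega})$ arithmetic operations, as holds for $\omega=2.376$ by~\cite{cw}. Then one can compute $|\F_T(P)|$ in time $O\big(n^{3}(1+n/k)^{\omega k}\big)$.
\end{theorem}

The idea is outlined in \S~\ref{sec:idea}. Theorems~\ref{thm:main} and~\ref{thm:mm} are proved in \S~\ref{sec:main} and \S~\ref{sec:mm}, and \S~\ref{sec:end} has closing remarks.

\section{The general idea}\label{sec:idea}

Cut a triangulation open along a forest that ties every interior point to the hull. The result is a triangulated polygon. Label each of its corners by the path of the forest that leads to it. Going around the polygon, the label changes one point at a time, so the labels perform a walk in a tree that depends on $P$ alone. We count all triangulated polygons that are labeled by such a walk and whose triangles look right one by one. It turns out that none of them is spurious.

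\section{Counting triangulations using a tree of paths}\label{sec:main}

Number the points $1,\ldots,n$, layer by layer from the outside, and counterclockwise within each layer (in any order if the last layer is collinear). The first layer is then $1,\ldots,h$.

A \emph{path} is any sequence of points that starts in $P^{(1)}$ and whose layer indices strictly increase. The \emph{tip} of a path $\alpha$ is its last point. We write $\pi(\alpha)$ for the point before the tip, with $\pi(\alpha)=0$ if there is none. The paths are the nodes of a tree $G$: the one-point paths $(1),(2),\ldots,(h)$ are joined in this order to form the \emph{spine}, and every longer path is joined to its \emph{parent}, obtained by deleting its tip.

A \emph{tile} is a triple $(\alpha,\beta,\gamma)$ of paths whose tips $a,b,c$ are the vertices of an empty triangle in counterclockwise order, and which satisfies
\begin{equation}\label{eq:tile}
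\max\{\pi(\alpha),\pi(\beta),\pi(\gamma)\}\le\min\{a,b,c\}.
\end{equation}

Tiles arise from a triangulation $T$ as follows. A point $p\in P^{(i)}$ with $i>1$ is interior to the convex hull of its neighbors in $T$, but not interior to $C_i$. Hence its smallest neighbor $\sn(p)$ lies in an earlier layer. Iterating until the first layer is reached gives a path $(\ldots,\sn(\sn(p)),\sn(p),p)$, the \emph{sn-path} of $p$. For $p\le h$ the sn-path is $(p)$. The sn-paths of the vertices of a triangle of $T$, taken counterclockwise, satisfy~\eqref{eq:tile} and so form a tile. We call a tile \emph{genuine} if it comes from some triangulation in this way.

\subsection{The recurrence}

A \emph{net} from $\alpha$ to $\gamma$ is a walk $\alpha=\alpha_0,\alpha_1,\ldots,\alpha_m=\gamma$ in $G$, with $m\ge1$, together with a triangulation of an abstract convex polygon with corners $0,\ldots,m$, such that $(\alpha_r,\alpha_s,\alpha_t)$ is a tile for each of its triangles $r<s<t$. For $m=1$ there are no triangles. Let $N(\alpha,\gamma)$ be the cardinality of the set of these nets. Removing the triangle on the side $0m$ leaves two nets, and any two nets that fit a tile can be joined by it. Therefore
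\begin{equation}\label{eq:rec}
N(\alpha,\gamma)=[\alpha\gamma\text{ is an edge of }G]+\sum_{\beta:\ (\alpha,\beta,\gamma)\text{ is a tile}}N(\alpha,\beta)\,N(\beta,\gamma),
\end{equation}
where the bracket is $1$ or $0$. A net from $(1)$ to $(h)$ is called \emph{full}.

\begin{lemma}\label{lem:nets}
The number of full nets is $|\F_T(P)|$. Each of them has $2n-h-2$ triangles and uses only genuine tiles.
\end{lemma}

\begin{proof}
Given a triangulation $T$, slit it along the \emph{sn-edges} $\{\sn(p),p\}$ for $p=h+1,\ldots,n$ in turn. Each slit runs from a vertex already on the boundary to one still in the interior, so the surface remains a disk. At the end no vertex is interior, and we have a triangulated polygon. Number its corners counterclockwise so that the hull edge from $h$ to $1$ is the side from $m$ to $0$, and label each corner with the sn-path of its point. Every other side comes from another hull edge or from an sn-edge, so the labels form a walk in $G$. This is a full net, and $T$ can be read off from its tips. It remains to show that every full net arises in this way.

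Take a full net. Since $G$ is a tree, its walk has the following property.
\begin{quote}
$(*)$ Each spine edge is traversed once more forwards than backwards, and each other edge equally often in both directions.
\end{quote}

\emph{The triangles form a triangulation.} Draw each triangle of the net in the plane, on the tips of its tile. Add up their counterclockwise boundaries, letting opposite directed segments cancel. The diagonals of the polygon cancel, which leaves the drawn walk and the segment from $h$ to $1$. By $(*)$ this reduces to the cycle $1,2,\ldots,h,1$. Winding numbers are additive, so a point on none of the segments is covered by exactly one triangle if it lies in $\conv(P)$, and by none otherwise. Thus the $m-1$ empty triangles form a triangulation $T$, and $m=2n-h-1$.

\emph{Each point has one path.} Suppose that the walk visits $\nu$ distinct nodes, and hence uses $\nu-1$ distinct edges. By $(*)$, all of these except the $h-1$ spine edges are used at least twice. So
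\[
2(\nu-1)-(h-1)\le m=2n-h-1,\qquad\text{that is,}\qquad \nu\le n.
\]
But each of the $n$ points $p$ is a vertex of $T$, and so is the tip of a visited path. This path, call it $\lambda_p$, is therefore unique.

\emph{It is the sn-path.} For $p\le h$ we have $\lambda_p=(p)$. Let $p>h$ and $q=\pi(\lambda_p)$. The walk first enters $\lambda_p$ from its parent, which must be $\lambda_q$. This step is a side of the polygon, so $q$ is a neighbor of $p$ in $T$. The tile of every triangle at $p$ contains $\lambda_p$, so by~\eqref{eq:tile} no neighbor of $p$ is smaller than $q$. Hence $q=\sn(p)$, and by induction on $p$ the path $\lambda_p$ is the sn-path of $p$.

It follows that the sides of the polygon are drawn exactly on the hull edges and the sn-edges. No diagonal is drawn on such an edge, as the edge would then belong to three triangles. So the net consists of the triangles of $T$, glued along all the remaining edges and labeled by sn-paths. It is the net obtained by slitting $T$.
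\end{proof}

\subsection{Number of genuine tiles}

By Lemma~\ref{lem:nets}, the count of full nets does not change if we omit tiles that are not genuine. This is needed only for the precise form of the time bound. Put $F_i=f(n_1)\cdots f(n_i)$. Expanding both sides shows that
\begin{equation}\label{eq:f}
(1+x)^{2}\le f(x)\quad\text{and}\quad(1+x)^{3}\le 3f(x)\qquad\text{for }x\ge1.
\end{equation}

\begin{lemma}\label{lem:list}
Given the layers and a table of the empty triangles, one can list in time $O(k^{2}F_k)$ a set of $O(kF_k)$ tiles that contains all genuine ones.
\end{lemma}

\begin{proof}
Start with a triple of empty sequences. In round $i=1,\ldots,k$, extend every current triple in all possible ways by appending at most one point of $P^{(i)}$ to each member, subject to one rule: \emph{if the three members are already pairwise different, then the appended points must be distinct and, if there are three, in counterclockwise order along the layer.} At the end keep the triples that are tiles.

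A genuine tile obeys the rule. Two sn-paths through the same point agree before it, which gives distinctness. Suppose next that its paths contain three distinct points of $P^{(i)}$. Their portions from these points to the tips are then vertex-disjoint in the triangulation, and are interior to $C_i$ except at their starting points. Join the tips to a point inside their triangle. This gives three arcs in $C_i$ from one interior point to the boundary, disjoint apart from that point. Such arcs arrive in the cyclic order in which they leave, which is counterclockwise.

Let $s_i$ be the number of triples after round $i$. A triple with pairwise different members has $1+3n_i+6\binom{n_i}{2}+3\binom{n_i}{3}=f(n_i)$ extensions in round $i$. By~\eqref{eq:f} there are at most $3\prod_{j<i}(1+n_j)^{2}\le3F_{i-1}$ other triples, each with $(1+n_i)^{3}\le3f(n_i)$ extensions. Hence $s_i\le f(n_i)s_{i-1}+9F_i$, and so $s_i\le(9i+1)F_i$. Each triple costs $O(k)$ time and $F_i\ge4F_{i-1}$, so the total is $O(k^{2}F_k)$.
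\end{proof}

\subsection{The algorithm}

We evaluate~\eqref{eq:rec} over the listed tiles, in the standard way of counting the derivations of a grammar. First mark the pairs that have a net: begin with the edges of $G$, and mark $(\alpha,\gamma)$ as soon as $(\alpha,\beta)$ and $(\beta,\gamma)$ are marked for a listed tile $(\alpha,\beta,\gamma)$. A tile is inspected only when one of these two pairs becomes marked. Then drop all terms with an unmarked factor, and compute $N((1),(h))$ by memoized recursion. Every chain of calls can now be completed to a full net. So no pair leads back to itself, for repeating the loop would give arbitrarily large full nets, contrary to Lemma~\ref{lem:nets}.

The table of pairs has at most $\prod_i(1+n_i)^{2}\le F_k$ entries, and each listed tile is handled $O(1)$ times at cost $O(k)$. The time is thus $O(k^{2}F_k)$. For $x\ge1$ we have $4(f'^{2}-ff'')=3x^{4}+12x^{3}+18x^{2}-8>0$, so $\log f$ is concave there, and
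\[
F_k\le f(n/k)^{k}=g(n/k)^{n}.
\]

The last quantity also pays for finding the layers and the empty triangles. For $k\ge2$ it is at least $(1+n/k)^{2k}\ge(1+n/2)^{4}$, and brute force takes time $O(n^{4})$. For $k=1$ it is at least $n^{3}/2$, and as there are no interior points, only the $O(n^{2})$ possible sides need to be tested for further points.

Finally, $f(n/k)^{k}=n^{O(k)}$. For $x\ge3$ we have $f(x)\le31(x/3)^{3}\le31e^{x-3}\le31^{x/3}$, because $f(3)=31>e^{3}$ and $f(x)/x^{3}$ decreases. Taking $x=(n+2)/k$ gives $f(n/k)^{k}\le f(x)^{k}\le31^{(n+2)/3}=O(3.1414^{n})$. Theorem~\ref{thm:main} follows.\qed

\section{Counting triangulations using matrix multiplication}\label{sec:mm}

Theorem~\ref{thm:mm} needs only Lemma~\ref{lem:nets}. The number $L$ of paths is at most $\prod_i(1+n_i)\le(1+n/k)^{k}$. Tabulate the empty triangles in time $O(n^{4})$. Then start with the adjacency matrix of $G$ and apply the right-hand side of~\eqref{eq:rec} to it $2n$ times. After $r$ rounds the entries count the nets whose recursive decomposition has depth at most $r$. Full nets have fewer than $2n$ triangles, so in the end the entry at $((1),(h))$ is $|\F_T(P)|$. To keep the numbers short we may reduce them modulo $2^{n^{2}}$, which exceeds the answer.

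To perform a round, group the paths $\beta$ by their tip and by $\pi(\beta)$. Within one of these $O(n^{2})$ groups, whether $(\alpha,\beta,\gamma)$ is a tile depends only on $\alpha$ and $\gamma$. The contribution of the group is therefore a single matrix product, with some entries of the result set to zero. Altogether we compute $O(n^{3})$ products of matrices with at most $L$ rows and columns, which proves Theorem~\ref{thm:mm}.\qed

\medskip
Speeding up such recurrences by matrix products goes back to Valiant~\cite{valiant}. Afshani et al.~\cite{afshani} do so for triangulations of polygons.

\section{Conclusions}\label{sec:end}

Counting triangulations by onion layers requires no geometric bookkeeping during the recursion. It is enough to test triangles one at a time, since the boundary walk forces them to fit together. The same proof counts the triangulations that use only edges from a prescribed set: one omits the tiles whose triangle has a forbidden side. We have not revisited the other results of~\cite{abcr}, on matchings, spanning cycles and hardness, and our argument leaves open whether counting all triangulations is fixed-parameter tractable in $k$.

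\end{document}
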